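# Two Gaussians suffice: a short proof of the sharp conditions for the Bourgain–Brezis–Mironescu formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davoli, Di Fratta and Pagliari proved that kernels satisfying the Bourgain–Brezis–Mironescu formula must obey a uniform mass bound and must concentrate at the origin. We obtain both conclusions at once by writing the formula for two fixed Gaussians and subtracting. The proof uses no Fourier transform, no compactness of measures and no limit of dilations. We also give a short proof of the converse, and we show that two Gaussians suffice for all exponents and for differences of any order.

## 1. Introduction

Let $N\ge1$, and let $\rho_k\colon\mathbb R^N\to[0,\infty)$, $k\in\mathbb N$, be measurable. No symmetry or integrability is assumed. Write $\Delta_zu=u(\cdot+z)-u$, and let $B_R$ be the open ball of radius $R$ about the origin. Integrals in $x$, $y$ or $z$ are over $\mathbb R^N$ unless a domain is shown. For $u\in H^1(\mathbb R^N)$ put

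$$
\mathscr F_k[u]=\frac12\iint\rho_k(y-x)\frac{|u(y)-u(x)|^2}{|y-x|^2}\,dy\,dx
=\int\frac{\|\Delta_zu\|_2^2}{2|z|^2}\,\rho_k(z)\,dz .
$$

Let $\lambda$ be a finite nonnegative Borel measure on $\mathbb S^{N-1}$. The *Bourgain–Brezis–Mironescu formula* for $u$ is

$$
\lim_{k\to\infty}\mathscr F_k[u]=\int_{\mathbb S^{N-1}}\|\sigma\cdot\nabla u\|_2^2\,d\lambda(\sigma).
\tag{BBM}
$$

Sufficient conditions go back to Bourgain, Brezis and Mironescu [1] and, for nonradial kernels, to Ponce [8]. The main theorem of Davoli, Di Fratta and Pagliari gives necessary conditions. Our $\rho_k$ is their $\rho_{\varepsilon_k}$.

**Theorem A** ([2, Theorem 1.1]). *Suppose that (BBM) holds for every $u\in H^1(\mathbb R^N)$. Then:*

*(i) there is $M\ge0$ such that, for every $R>0$,*

$$
\limsup_{k\to\infty}\left[\int_{B_R}\rho_k(z)\,dz+R^2\int_{B_R^c}\frac{\rho_k(z)}{|z|^2}\,dz\right]\le M;
$$

*(ii) there is $\alpha\ge0$ such that the measures $\rho_k\,dz$ converge locally weakly-$*$ to $\alpha\delta_0$. That is, $\int f\rho_k\,dz\to\alpha f(0)$ for every $f\in C_c(\mathbb R^N)$.*

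As in [2], statement (ii) concerns large $k$, for which $\rho_k$ is locally integrable by (i).

### Previous proofs

- **Davoli, Di Fratta and Pagliari [2]** pass to Fourier variables. They prove (i) by estimating oscillatory integrals in spherical coordinates for a family of dilated test functions. For (ii) they use a compactness theorem that represents subsequential limits of $\mathscr F_k$ as a local term plus a nonlocal term. They then remove the nonlocal term by homogeneity.

- **Foghem [3, Theorem 9.6]** characterizes the admissible *radial* kernels for every exponent $1<p<\infty$.

- **Gennaioli and Stefani [4]** treat general kernels and all $1\le p<\infty$ without the Fourier transform. Their necessity proof has three stages (see [4, §1.2]). Compactly supported Lipschitz tests give (i), a compactness theorem represents the limit, and a scaling argument removes the nonlocal term.

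- **Liu and Zhang [7]** also allow differences of higher order and a second exponent. Theirs is the most direct earlier route for general kernels that I know (see [7, §1.4]). They approximate differences of radial test functions by derivatives and use dilations to prove separate upper and lower bounds for the mass near the origin. A further argument with compactly supported tests shows that the remaining contribution vanishes.

The papers [4, 7] also treat $\Gamma$-convergence, which is not considered here.

### What is new

We prove Theorem A in the following stronger form.

**Theorem 1.** *Suppose that (BBM) holds for the two functions $e^{-2|x|^2}$ and $e^{-4|x|^2}$. Put $\alpha=2\lambda(\mathbb S^{N-1})$. Then*

$$
\lim_{k\to\infty}\int f\rho_k\,dz=\alpha f(0)
\tag{1}
$$

*for every Borel function $f$ that is continuous at $0$ and for which $(1+|z|^2)f(z)$ is bounded.*

**Theorem A follows immediately.** The choice $f(z)=\min\{1,R^2/|z|^2\}$, with $f(0)=1$, gives (i) with $M=\alpha$, and shows that the limsup is a limit equal to $\alpha$. The choice $f\in C_c(\mathbb R^N)$ gives (ii).

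The new observation is that two normalized Gaussians have the same local energy, while the difference of their nonlocal energies is the integral of $\rho_k$ against an explicit nonnegative function that vanishes only at the origin. This one identity replaces the compactness and identification steps of [2, 4], and the separate upper, lower and tail estimates of [7].

To my knowledge, both this proof and the reduction to two fixed test functions are new. The kernel conditions and the value of $\alpha$ are known; see [2, 4, 7].

Radial test functions and their dilates were already used in [2, 7]. The last step of our proof is the classical majorization argument of Korovkin [6], which we write out. Weighting the kernel to obtain a finite measure parallels Khintchine's treatment of infinitely divisible laws; see [5].

Section 2 is the complete proof of Theorem 1. Sections 3 and 4 are supplements and are not needed for it.

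## 2. Proof of Theorem 1

**Step 1: evaluate.** For $t=1,2$ let $u_t(x)=c_te^{-2t|x|^2}$, with $c_t>0$ chosen so that $\|u_t\|_2^2=1/t$. Since $|x+z|^2+|x|^2=2|x+z/2|^2+|z|^2/2$, we have

$$
\int u_t(x+z)\,u_t(x)\,dx=e^{-t|z|^2}\int u_t(x+z/2)^2\,dx=\frac{e^{-t|z|^2}}{t}.
$$

Expanding the square therefore gives

$$
\frac{\|\Delta_zu_t\|_2^2}{2|z|^2}=\frac{1-e^{-t|z|^2}}{t|z|^2}=:w_t(z).
$$

The function $w_t$ extends continuously to the origin with $w_t(0)=1$. Taking $z=r\sigma$ and letting $r\to0$ shows that $\|\sigma\cdot\nabla u_t\|_2^2=2$ for every unit vector $\sigma$. Both sides of (BBM) are quadratic in $u$, so the hypothesis says exactly that

$$
\int w_1\rho_k\,dz\to\alpha
\qquad\text{and}\qquad
\int w_2\rho_k\,dz\to\alpha .
\tag{2}
$$

We discard the finitely many $k$ for which one of these integrals is infinite.

**Step 2: subtract.** Put $h(z)=\frac12(1-e^{-|z|^2})$. Factoring $1-e^{-2|z|^2}$ gives $w_2=\frac12(1+e^{-|z|^2})\,w_1$, that is, $w_1-w_2=h\,w_1$. By (2),

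$$
\int h\,w_1\rho_k\,dz\to0 .
\tag{3}
$$

**Step 3: conclude.** The inequality $e^s\ge1+s$ gives $w_1(z)\ge1/(1+|z|^2)$. Hence $f/w_1$ is bounded, and it tends to $f(0)$ at the origin.

Fix $\eta>0$. On some ball $B_\delta$ we have $|f/w_1-f(0)|\le\eta$. The function $h$ is nonnegative, and it has a positive lower bound outside $B_\delta$. So there is a constant $C_\eta$ such that

$$
\left|\frac f{w_1}-f(0)\right|\le\eta+C_\eta h\qquad\text{on }\mathbb R^N .
$$

Multiply by $w_1\rho_k$ and integrate:

$$
\left|\int f\rho_k\,dz-f(0)\int w_1\rho_k\,dz\right|
\le\eta\int w_1\rho_k\,dz+C_\eta\int h\,w_1\rho_k\,dz .
$$

By (2) and (3),

$$
\limsup_{k\to\infty}\left|\int f\rho_k\,dz-\alpha f(0)\right|\le\eta\alpha .
$$

Since $\eta$ is arbitrary, (1) follows. This proves Theorem 1, and hence Theorem A. ∎

**Remark (one test function is not enough).** Let $\lambda\ne0$ and $0\ne u\in H^1(\mathbb R^N)$. The right side of (BBM) is positive, because a nonzero $L^2$ function cannot be constant along a direction. The energy of $u$ for the kernel $\mathbf 1_{B_1}$ is positive and finite. So, for a suitable $c>0$, the constant sequence $\rho_k=c\mathbf 1_{B_1}$ satisfies (BBM) for this $u$. It violates (ii). The number two in Theorem 1 is therefore optimal.

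## 3. The converse

The other two main results of [2] show that (i) and (ii) are sufficient along a subsequence. They too have a short proof. We use Ponce's idea [8] of recording the angular distribution of the kernels, but keep the radius as a second coordinate. A single weak limit then yields both the local and the nonlocal term.

**Theorem 2** ([2, Theorem 1.2 and Corollary 1.3]). *Suppose that (i) holds. There are a subsequence and finite nonnegative measures $\mu$ on $\mathbb S^{N-1}$ and $\nu$ on $\mathbb R^N$ such that, along this subsequence and for every $u\in H^1(\mathbb R^N)$,*

$$
\mathscr F_k[u]\to\frac12\int_{\mathbb S^{N-1}}\|\sigma\cdot\nabla u\|_2^2\,d\mu(\sigma)
+\frac12\int_{\mathbb R^N\setminus\{0\}}\frac{\|\Delta_zu\|_2^2}{|z|^2}\,d\nu(z)<\infty .
\tag{4}
$$

*If (ii) also holds, the last integral vanishes. Thus (BBM) holds along the subsequence with $\lambda=\mu/2$.*

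For a family $(\rho_\varepsilon)$ as in [2], apply this to any sequence $\varepsilon_k\to0$.

*Proof.* Let $X=[0,\infty)\times\mathbb S^{N-1}$, and let $\pi_k$ be the image of $\rho_k\,dz$ under $z\mapsto(|z|,z/|z|)$. By (i) with $R=1$, after discarding finitely many terms, the measures $\pi_k$ are uniformly bounded on each compact subset of $X$. A subsequence therefore converges locally weakly-$*$ to a measure $\pi$. For every $R>0$,

$$
\pi(\{r<R\})\le\liminf_k\pi_k(\{r<R\})\le M,
$$

so $\pi(X)\le M$.

Given $u\in H^1(\mathbb R^N)$, define

$$
Q(r,\sigma)=\left\|\int_0^1\sigma\cdot\nabla u(\cdot+sr\sigma)\,ds\right\|_2^2 .
$$

This function is bounded by $\|\nabla u\|_2^2$. It is continuous on $X$ because translations are continuous in $L^2$. Moreover,

$$
Q(0,\sigma)=\|\sigma\cdot\nabla u\|_2^2,
\qquad
Q(r,\sigma)=\frac{\|\Delta_{r\sigma}u\|_2^2}{r^2}\le\frac{4\|u\|_2^2}{r^2}\quad(r>0).
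$$

Choose $\chi\in C_c(X)$ with $0\le\chi\le1$ and $\chi=1$ on $\{r\le R\}$. Then $\int_X\chi Q\,d\pi_k\to\int_X\chi Q\,d\pi$. By (i) and the bound $\pi(X)\le M$, both

$$
\limsup_k\int_X(1-\chi)Q\,d\pi_k
\qquad\text{and}\qquad
\int_X(1-\chi)Q\,d\pi
$$

are at most $4M\|u\|_2^2/R^2$. Letting $R\to\infty$ gives

$$
2\mathscr F_k[u]=\int_XQ\,d\pi_k\to\int_XQ\,d\pi<\infty .
$$

Put $\mu(E)=\pi(\{0\}\times E)$, and let $\nu$ be the image of $\pi$ under $(r,\sigma)\mapsto r\sigma$. Splitting $X$ into $\{r=0\}$ and $\{r>0\}$ gives (4).

Finally, if $f\in C_c(\mathbb R^N)$, then $(r,\sigma)\mapsto f(r\sigma)$ belongs to $C_c(X)$. Hence $\rho_k\,dz\to\nu$ locally weakly-$*$ along the subsequence. Under (ii) this forces $\nu=\alpha\delta_0$. ∎

## 4. Other exponents and higher differences

The proof in Section 2 does not depend on the quadratic structure. In general, a strict triangle inequality takes the place of the explicit identity in Step 2. We show this in the generality of [7].

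**Theorem 3.** *Let $1\le p<\infty$ and $0<q<\infty$, and let $m\ge1$ be an integer. Suppose that*

$$
\lim_{k\to\infty}\int\frac{\|\Delta_z^mu\|_p^q}{|z|^{mq}}\,\rho_k(z)\,dz
=\int_{\mathbb S^{N-1}}\|(\sigma\cdot\nabla)^mu\|_p^q\,d\lambda(\sigma)
\tag{5}
$$

*for $u=e^{-|x|^2}$ and for $u=e^{-4|x|^2}$. Then*

$$
\int f\rho_k\,dz\to\lambda(\mathbb S^{N-1})f(0)
$$

*for every Borel function $f$ that is continuous at $0$ and for which $(1+|z|^{mq})f(z)$ is bounded.*

For $m=1$ and $q=p$, the choices $f=R^p/(R^p+|z|^p)$ and $f\in C_c(\mathbb R^N)$ give the necessary conditions of [4]. In general, the choices $f=\mathbf 1_{B_1}$ and $f=\mathbf 1_{B_\delta^c}\min\{1,|z|^{-mq}\}$ give those of [7], where the kernel is written as $\varphi_k=\rho_k/|z|^{mq}$.

*Proof.* Let $u=ce^{-|x|^2}$, with $c>0$ chosen so that $\|\partial_1^mu\|_p=1$. Put

$$
w(z)=\frac{\|\Delta_z^mu\|_p^q}{|z|^{mq}}\quad(z\ne0),\qquad w(0)=1 .
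$$

Since $u$ is radial, applying (5) to $u$ and to $2^{N/p-m}u(2\,\cdot)$ gives

$$
\int w(z)\rho_k(z)\,dz\to\lambda(\mathbb S^{N-1}),
\qquad
\int w(2z)\rho_k(z)\,dz\to\lambda(\mathbb S^{N-1}).
\tag{6}
$$

We need three properties of $w$.

*(a) The function $w$ is continuous and positive.* Radial symmetry and the fundamental theorem of calculus give

$$
w(z)=\left\|\int_{[0,1]^m}\partial_1^mu\bigl(\cdot+(s_1+\dots+s_m)|z|e_1\bigr)\,ds\right\|_p^q ,
$$

which is continuous on $\mathbb R^N$. For $z\ne0$ the operator $\Delta_z$ is injective on $L^p$, because a $z$-periodic $L^p$ function is zero. Hence $w(z)>0$.

*(b) The function $|z|^{mq}w(z)$ has a finite positive limit as $|z|\to\infty$.* Indeed,

$$
\|\Delta_z^mu\|_p^p\to\|u\|_p^p\sum_{j=0}^m\binom mj^p .
$$

For a compactly supported function this is an equality once $|z|$ is large, because the translates have disjoint supports. The limit extends to all of $L^p$ by density, since $\Delta_z^m$ has operator norm at most $2^m$.

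*(c) We have $w(2z)<w(z)$ for $z\ne0$.* Let $v=\Delta_z^mu$, and let $\tau v=v(\cdot+z)$. The function $v$ is real-analytic and not identically zero, so its zero set has Lebesgue measure zero. Choose $x$ with $v(x+nz)\ne0$ for all $n\in\mathbb Z$.

The absolutely convergent sum $\sum_{n\in\mathbb Z}v(x+nz)$ telescopes to $0$, so two consecutive terms have opposite signs. By continuity, $v$ and $\tau v$ have opposite signs on a nonempty open set. The inequality $|a+b|^p\le2^{p-1}(|a|^p+|b|^p)$ is strict when $ab<0$. Hence $\|v+\tau v\|_p<2\|v\|_p$.

Since $\Delta_{2z}=(I+\tau)\Delta_z$, we obtain

$$
\|\Delta_{2z}^mu\|_p=\|(I+\tau)^mv\|_p\le2^{m-1}\|v+\tau v\|_p<2^m\|\Delta_z^mu\|_p ,
$$

which proves (c).

Now put $h(z)=1-w(2z)/w(z)$. By (a)–(c), the function $h$ is continuous, is positive away from $0$, and tends to $1-2^{-mq}>0$ at infinity. It therefore has a positive lower bound outside each ball $B_\delta$. By (a) and (b), $f/w$ is bounded and tends to $f(0)$ at the origin. Subtracting the two limits in (6) gives $\int h\,w\rho_k\,dz\to0$.

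Together with the first limit in (6), these are all the facts used in Step 3 of Section 2. That step, with $w$ in place of $w_1$ and $\lambda(\mathbb S^{N-1})$ in place of $\alpha$, completes the proof. ∎

## References

1. J. Bourgain, H. Brezis, P. Mironescu, *Another look at Sobolev spaces*, in: Optimal Control and Partial Differential Equations, IOS Press, Amsterdam, 2001, 439–455.
2. E. Davoli, G. Di Fratta, V. Pagliari, *Sharp conditions for the validity of the Bourgain–Brezis–Mironescu formula*, Proc. Roy. Soc. Edinburgh Sect. A, doi:10.1017/prm.2024.47; arXiv:2302.05653.
3. G. Foghem, *Stability of complement value problems for $p$-Lévy operators*, NoDEA Nonlinear Differential Equations Appl. (2025); arXiv:2303.03776.
4. L. Gennaioli, G. Stefani, *Sharp conditions for the BBM formula and asymptotics of heat content-type energies*, Arch. Ration. Mech. Anal. 250 (2026), article 8; arXiv:2502.14655.
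5. B. V. Gnedenko, A. N. Kolmogorov, *Limit Distributions for Sums of Independent Random Variables*, Addison-Wesley, 1954.
6. P. P. Korovkin, *On convergence of linear positive operators in the space of continuous functions*, Dokl. Akad. Nauk SSSR 90 (1953), 961–964.
7. L. Liu, Q. Zhang, *Pointwise and $\Gamma$-convergence of BBM and MS formulae for nonlocal Besov type energies*, arXiv:2611.40279 (2026).
8. A. C. Ponce, *A new approach to Sobolev spaces and connections to $\Gamma$-convergence*, Calc. Var. Partial Differential Equations 19 (2004), 229–255.
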